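\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\mg}[2]{\mathcal{C}^{[#1]}(#2)}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\chr}{chr}
\DeclareMathOperator{\pmcg}{PMod}
\DeclareMathOperator{\mcg}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Simplicial embeddings into curve graphs of larger surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study simplicial embeddings between curve graphs when the target surface is more complex than the source. Our main result concerns a source of large genus $g$ and a target of genus at most $g$ with up to $e^{cg}$ punctures. We show that the genera are equal and that, once the punctures are filled in, the embedding agrees with a homeomorphism outside a small set of curves. We also prove a version for targets of genus up to almost $2g$. Neither the exponential bound nor the factor two can be removed.
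\end{abstract}
\maketitle

\section{Introduction}
A recurring theme in the study of mapping class groups is that a map between graphs built from curves should come from a map between surfaces. For automorphisms of the curve graph $\cc(S)$ this is the theorem of Ivanov \cite{ivanov}, completed by Korkmaz \cite{korkmaz} and Luo \cite{luo}. Irmak \cite{irmak} and Behrstock and Margalit \cite{bm} extended it to self-maps preserving both disjointness and intersection.

Less is understood about {\it simplicial embeddings} between the graphs of two different surfaces $S_1$ and $S_2$. For pants graphs, Aramayona \cite{aramayona} showed that, outside low complexity, they come from inclusions of subsurfaces. For curve graphs, Shackleton \cite{shackleton} proved that they are induced by homeomorphisms if the complexities satisfy $\xi(S_2)\leq\xi(S_1)$, again with a few exceptions. Hern\'andez Hern\'andez \cite{hh1} removed the injectivity assumption in genus at least three. Erlandsson and Fanoni \cite{ef} treated embeddings $\mg{k_1}{S_1}\hookrightarrow\mg{k_2}{S_2}$ of multicurve graphs under the hypothesis $\xi(S_2)-\xi(S_1)\leq k_2-k_1$. The proofs for curve and multicurve graphs depend on the target having no spare complexity.

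When there is room to spare, new embeddings appear. One can add punctures to a closed surface, or lift curves to a cover (see \cite{rs}). There are also embeddings with no geometric meaning. Curve graphs have finite chromatic number \cite{bbf}, and sending each colour class to its own four-holed sphere embeds any curve graph in that of a sphere with enough punctures. It is natural to ask how large the target must be before this can happen, and what the embeddings look like until then.

In this paper we show that rigidity survives the addition of exponentially many punctures. Write $g_i$ for the genus of $S_i$, assume $\xi(S_i)\geq2$, and set $M=|\chi(S_2)|$. A bar denotes the result of filling in all punctures, so $\ol{S}$ is a closed surface and $\ol\alpha$ is a possibly trivial curve on it.

\begin{theorintro}\label{main}
There is a universal constant $C$ with the following property. Suppose that $g_2\leq g_1$ and $M\leq e^{g_1/C}$. Let $\varphi:\cc(S_1)\to\cc(S_2)$ be a simplicial embedding, or just an edge-preserving map. Then
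$$g_1=g_2$$
and there is a homeomorphism $f:\ol{S_1}\to\ol{S_2}$ such that:
\begin{itemize}
\item if $\alpha$ is nonseparating, then either $\ol{\varphi(\alpha)}=f(\ol\alpha)$ or $\varphi(\alpha)$ bounds a punctured disk, and the curves of the second kind span a subgraph of chromatic number at most $CM\log M$;
\item if $\alpha$ cuts off a subsurface $Z$ of genus at most $g_1/2$, then $\ol{\varphi(\alpha)}$ is homotopic into $f(Z)$, and it is $f(\ol\alpha)$ or trivial if $Z$ has genus at least $C\log M$.
\end{itemize}
\end{theorintro}

The examples in Section \ref{ex} show that the exceptional curves do occur, and that the theorem fails for a target with $2g_14^{g_1}+2$ punctures. In particular, the least number of punctures needed to embed the curve graph of a closed surface of genus $g$ in that of a surface of smaller genus is $e^{\Theta(g)}$. The closest precedent for the conclusion is a theorem of Hern\'andez Hern\'andez \cite{hh2} on alternating maps between Hatcher--Thurston graphs, which are also described after filling in punctures. There, intersection number one is part of the graph structure. Here, recovering it is the main difficulty.

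The genus plays a similar role for homomorphisms between pure mapping class groups. Aramayona and Souto \cite{as} proved that nontrivial ones are induced by embeddings of surfaces if $g_1\geq 6$ and $g_2\leq 2g_1-1$, and De Pool \cite{depool} obtained a classification in a much larger range. Our second result is an analogue of the Aramayona--Souto theorem without any group action. For a subsurface $W$, the closed surface $\ol W$ is obtained by also capping the boundary.

\begin{theorintro}\label{double}
There is a universal constant $C$ with the following property. Suppose that $g_2\leq 2g_1-C\log M$ and let $\varphi:\cc(S_1)\to\cc(S_2)$ be edge-preserving. Then $g_2\geq g_1$, and there are a subsurface $Y\subseteq S_1$ of genus at least $2g_1-g_2$, a subsurface $W\subseteq S_2$ and an embedding $f:Y\to\ol W$ such that
$$\varphi(\alpha)\subseteq W\quad\text{and}\quad\varphi(\alpha)=f(\alpha)\text{ in }\ol W$$
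for all nonseparating curves $\alpha$ of $Y$ outside a set of chromatic number at most $CM^3$.
\end{theorintro}

For $g_2=2g_1$ there are embeddings which are not geometric on any large subsurface, so this range is asymptotically optimal. The constant $C$ given by our proof is very large, and the two theorems say nothing in small genus.

These results carry over to the multicurve graphs of \cite{ef}, with no comparison between the complexities.

\begin{theorintro}\label{multi}
Let $\varphi:\mg{k_1}{S_1}\hookrightarrow\mg{k_2}{S_2}$ be a simplicial embedding, with $k_1\leq\xi(S_1)-3$. Then one of the following holds:
\begin{itemize}
\item there are an edge-preserving map $a:\cc(S_1)\to\cc(S_2)$ and a $(k_2-k_1)$-multicurve $\nu$ such that $\varphi(\mu)=a(\mu)\cup\nu$ for all $\mu$;
\item $k_1\geq2$ and all the multicurves in the image have $k_2-1$ curves in common.
\end{itemize}
In the first case, if $S_1$ and $S_2$ are as in Theorem \ref{main}, then $g_1=g_2$, the map $a$ is described by that theorem and every curve of $\nu$ bounds a punctured disk.
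\end{theorintro}

We do not know whether the second case can occur for surfaces as in Theorem \ref{main}.

The proofs of Theorems \ref{main} and \ref{double} count handles instead of curves. We discard handles of the source as long as each one frees two handles of the target, and call the map {\it tight} when this is no longer possible. Curves with separating image have polynomial chromatic number. On the other hand, the curves obtained by sliding a given curve over $r$ handles have chromatic number exponential in $r$. So any curve can be perturbed to one with nonseparating image, and for tight maps this is enough to detect intersection number one. We then correct the map on the exceptional curves, in the spirit of the self-correction of Blum, Luby and Rubinfeld \cite{blr}, and obtain a map compatible with Dehn twists.

The paper is organized as follows. Section \ref{preliminaries} contains the colouring and connectedness lemmas, and the examples. The exponential bound on chromatic numbers is proved in Section \ref{colour}. Section \ref{tight} describes tight maps. We deduce Theorems \ref{main} and \ref{double} in Section \ref{proofs}, and Theorem \ref{multi} in Section \ref{multicurves}.

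\section{Preliminaries}\label{preliminaries}
Surfaces are connected, orientable and of finite type. Subsurfaces are connected unless we say otherwise.

\subsection{Definitions and notation}
A {\it curve} is the isotopy class of an essential, nonperipheral simple closed curve. Two curves are {\it disjoint} if their intersection number $i(\cdot,\cdot)$ is zero, and {\it dual} if it is one. In the curve graph $\cc(S)$, distinct disjoint curves are adjacent. We denote by $\nc(S)$ the subgraph spanned by the nonseparating curves. It is connected in genus at least two \cite[Theorem 4.4]{fm}. For an essential subsurface $Y$, we regard $\nc(Y)$ as an induced subgraph of $\nc(S)$. A map is {\it edge-preserving} if it sends adjacent vertices to adjacent vertices.

For a set of curves $E$, let $\chr(E)$ be the chromatic number of the subgraph it spans. It is subadditive and invariant under mapping classes. If $\varphi$ is edge-preserving, then $\chr(\varphi^{-1}(E))\leq\chr(E)$.

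A {\it chain} is a sequence of curves in which consecutive curves are dual and all other pairs are disjoint. A {\it handle} is a regular neighbourhood of two dual curves. We write $T_\alpha$ for the Dehn twist about $\alpha$. If $\alpha$ and $\beta$ are dual and $\gamma=T_\alpha\beta$, then
\begin{equation}\label{cyclic}
T_\beta\gamma=\alpha\qquad\text{and}\qquad T_\gamma\alpha=\beta.
\end{equation}
In particular $T_\alpha\beta=T_\beta^{-1}\alpha$. The same identities hold with all twists inverted. We refer to \cite{fm} for the other standard facts on mapping class groups used below.

\subsection{Colouring results}
We first recall that some sets of curves are easy to colour. The lemma is due to Gaster, Greene and Vlamis \cite{ggv}, up to a small variation in the second part.

\begin{lemma}\label{easy}
There is a constant $C_0$ such that, if $M\geq2$ and $0<-\chi(X)\leq M$, then:
\begin{enumerate}
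\item the separating curves of $X$ have chromatic number at most $C_0M\log M$;
\item for every prime $p$ and every line in $H_1(\ol X;\mathbb F_p)$, the nonseparating curves of $X$ whose class lies in this line have chromatic number at most $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is \cite[Theorem 1.3]{ggv}. For the second, note that two disjoint curves with connected complement have independent classes modulo $p$. So adjacent curves of our set cobound a subsurface, and the curves in one component of the subgraph can be oriented to be homologous in $\ol X$.

Realize them as geodesics for a finite area hyperbolic metric and fix one of them, $\alpha_0$. Colour $\alpha$ by the signed area, divided by $2\pi$, of an integral $2$-chain with boundary $\alpha-\alpha_0$. This is well defined modulo $\chi(X)$. By Gauss--Bonnet, the colours of adjacent curves differ by an integer which is nonzero modulo $\chi(X)$.
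\end{proof}

Let $Q_r$ be a rectangle with $r$ handles attached. A {\it ribbon} of genus $r$ in $S$ is a subsurface with connected complement, made of a copy of $Q_r$ and a band joining its top side to its bottom side. A {\it core} of the ribbon is a curve which runs once along the band and is completed by an arc in $Q_r$. Cores are nonseparating. The following is proved in Section \ref{colour}.

\begin{prop}\label{exp}
There are $c_0,r_0>0$ such that every ribbon of genus $r\geq r_0$ in $S$ has a finite set of cores with distinct classes in $H_1(\ol S;\mathbb F_2)$ and chromatic number at least $e^{c_0r}$.
\end{prop}

For the rest of this section and in Section \ref{tight}, we fix a number $t\geq2$ and call a set of curves $E$ {\it thin} if $\chr(E)\leq t$. Let $r\geq r_0$ be the least integer with $e^{c_0r}>7t$, so that $r=O(\log t)$. All ribbons will have genus $r$. By Proposition \ref{exp}, each ribbon has a core outside any six thin sets and any one homology class modulo $2$.

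\begin{lemma}\label{perturb}
Suppose $S$ has genus $g\geq2r+2$, and let $\delta$ belong to a chain of two or three curves, whose ends may be isotopic. Then $\delta$ can be replaced in the chain by a core $\delta'$ of a ribbon, with $\delta'$ outside any six given thin sets and any one given class in $H_1(\ol S;\mathbb F_2)$.
\end{lemma}
\begin{proof}
A regular neighbourhood of the chain has genus one and at most two boundary components, each of which runs along $\delta$. Its complement has total genus at least $g-2$, so some component has genus at least $r$. Join $\delta$ by a band to a subsurface of this component with genus $r$ and one boundary component. This thickens $\delta$ to a ribbon whose cores meet the other curves of the chain exactly as $\delta$ does.
\end{proof}

\subsection{Connectedness results}
Fix a nonseparating curve $\alpha$. An {\it $\alpha$-ribbon} is a ribbon which meets $\alpha$ in a single arc across its band. Its cores are dual to $\alpha$. By the proof of Lemma \ref{perturb}, every curve dual to $\alpha$ lies in an $\alpha$-ribbon. Throughout this subsection $S$ has genus $g\geq2r+3$.

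\begin{lemma}\label{ribbons}
The graph whose vertices are the isotopy classes of $\alpha$-ribbons, and whose edges correspond to disjointness, is connected and has no isolated vertex.
\end{lemma}
\begin{proof}
Cut $S$ along $\alpha$ to get a surface $S'$ with boundary circles $\alpha^-$ and $\alpha^+$. Let $G$ be its pure mapping class group relative to the boundary. By the classification of surfaces, $G$ is transitive on $\alpha$-ribbons. Following Putman \cite{putman}, it is enough to find a component of the graph which has an edge and is preserved by a generating set of $G$.

Draw $S'$ as a sphere which carries along its equator, in this order, the holes $\alpha^-$ and $\alpha^+$, the punctures, and handles $H_1,\dots,H_{g-1}$. Let $b$ be the arc of the equator between the two holes. The standard generators of $G$ \cite[Section 4.4]{fm} are twists about nonseparating curves of two kinds. A curve of the first kind lies in a neighbourhood of two consecutive handles and of the arc of the equator between them. The curves of the second kind are obtained by sliding a curve of $H_1$ along the equator over the punctures, one at a time, and finally over $\alpha^+$. The last of these, $c$, crosses $b$ once. All other generating curves miss $b$.

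Take a copy of $b$ in each hemisphere. Thicken the northern one to an $\alpha$-ribbon $R_1$, using a band in the northern hemisphere and the handles $H_2,\dots,H_{r+1}$. Thicken the southern one to $R_2$ in the same way, using $H_{r+3},\dots,H_{2r+2}$. These ribbons are disjoint, and every generating curve other than $c$ misses one of them.

Since $c$ is nonseparating, $S'\setminus(b\cup c)$ is connected and has genus $g-2$. So $S'\setminus(R_1\cup c)$ is connected, has genus $g-2-r\geq r$, and meets $\alpha^-$ and $\alpha^+$ in different boundary components. It therefore yields an $\alpha$-ribbon $R_3$ disjoint from $R_1\cup c$. The three ribbons lie in one component of the graph, and each generator fixes one of them.
\end{proof}

\begin{lemma}\label{vote}
Let $E_0$ be a union of two thin sets, and let $v$ be a function on the curves which are dual to $\alpha$ and not in $E_0$. Suppose that for each such curve $\beta$ there is a thin set $E_\beta$ such that $v(\beta)=v(\beta')$ whenever $\beta'$ is disjoint from $\beta$ and not in $E_\beta$. Then $v$ is constant.
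\end{lemma}
\begin{proof}
Let $R$ and $R'$ be disjoint $\alpha$-ribbons, and let $\beta_1,\beta_2\subseteq R$ be in the domain of $v$. There is a core $\beta'$ of $R'$ outside $E_0\cup E_{\beta_1}\cup E_{\beta_2}$, so $v(\beta_1)=v(\beta')=v(\beta_2)$. Hence $v$ takes exactly one value on each $\alpha$-ribbon, and the same value on disjoint ones. Lemma \ref{ribbons} concludes the proof.
\end{proof}

\begin{cor}\label{connected}
If $E$ is thin, then $\nc(S)\setminus E$ is connected. Moreover, any two of its curves are joined by a sequence in $\nc(S)\setminus E$ whose consecutive terms are dual.
\end{cor}
\begin{proof}
Apply Lemma \ref{vote} to the function giving the component of $\nc(S)\setminus E$ which contains a curve. It shows that, for every nonseparating $\alpha$, the curves dual to $\alpha$ and not in $E$ lie in a single component. Two disjoint nonseparating curves have a common dual, and by Lemma \ref{perturb} they have one outside $E$. As $\nc(S)$ is connected, the component does not depend on $\alpha$. This proves the first statement. The second follows by inserting common duals along a path.
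\end{proof}

\subsection{Examples and counterexamples}\label{ex}
Let $S$ be a closed hyperbolic surface of genus $g$. By \cite{bs}, some disk $\Delta$ misses all simple closed geodesics. Taking geodesic representatives gives the well-known embedding $\iota:\cc(S)\hookrightarrow\cc(S\setminus\Delta)$.

{\bf First example, with exceptional curves:} let $E$ be any set of curves and $s=\chr(E)$. Put $2s+1$ punctures in $\Delta$, so that it contains $s$ disjoint four-holed spheres. Send the $j$-th colour class of $E$ injectively to curves in the $j$-th sphere, and use $\iota$ outside $E$. This is a simplicial embedding which sends $E$ to boundaries of punctured disks. If $E$ consists of the curves inside one side $Z$ of a separating curve $\alpha$, we may also send $\alpha$ to $\iota(\gamma)$ for any $\gamma\in E$. So both exceptions in Theorem \ref{main} are needed.

{\bf Second example, for $\bm{g_2=0}$:} take $E=\cc(S)$ above. Then $s\leq g4^g$ by \cite[Theorem 1.5]{ggv}, and $\cc(S)$ embeds in the curve graph of a sphere with $2g4^g+2$ punctures.

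{\bf Third example, for $\bm{g_2=2g_1}$:} glue two copies of $S\setminus\Delta$ along their boundaries. Given any partition of $\cc(S)$ into two parts, we get a simplicial embedding by sending each part to its own copy via $\iota$. There are countably many pairs formed by an essential subsurface $Y\subseteq S$ and a finite set $F\subseteq\nc(Y)$. For each of them, infinitely many translates of $F$ under $\mcg(Y)$ are pairwise disjoint as sets. So we can choose the partition so that, for every pair, each part contains such a translate.

Suppose the embedding agreed, as in Theorem \ref{double}, with an embedding of a subsurface $Y$ of genus at least $2r+3$, outside a thin set $E$. Dual curves of $\nc(Y)\setminus E$ would have intersecting images, so by Corollary \ref{connected} all these curves would lie in one part. Then $E$ would contain the curves of $\nc(Y)$ in the other part, contradicting Proposition \ref{exp}.

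\section{Colourings of ribbons}\label{colour}
In this section we prove Proposition \ref{exp}. The lower bound of order $g\log g$ for the chromatic number of the curve graph given in \cite{ggv} would not suffice for our purposes.

Call a vector in $\mathbb Z^n$ {\it alternating} if its nonzero entries alternate in sign and are even in number. Let $\Gamma_{q,n}$ be the graph on $\{1,\dots,q\}^n$ in which distinct words are adjacent if their difference is alternating. We will prove:

\begin{lemma}\label{words}
There is an integer $q$ such that $\Gamma_{q,n}$ has chromatic number at least $\frac12(1.06)^n$ whenever $n$ is a power of $32$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{exp}]
In a rectangle, draw $q$ arcs from bottom to top which pairwise cross once, so that their order is reversed. At each crossing attach a handle and let one of the two arcs pass over it. The arcs are now disjoint. If $n\binom q2\leq r$, we can stack $n$ copies of this block in $Q_r$. To a word $x$ we associate the core which follows the $x_j$-th arc in the $j$-th block. If $x_j\neq y_j$, some handle is traversed by exactly one of the cores of $x$ and $y$. So distinct words give distinct homology classes modulo $2$.

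Let $x$ and $y$ be adjacent, with $x_j<y_j$ at the first place where they differ. Start with the core of $x$ on the left. In a block where the words agree, the cores run parallel and keep their order. In a block where they differ, the order is reversed. Since the signs of $x-y$ alternate, the cores always enter such a block in the order that it requires. Since the number of reversals is even, they can be closed up disjointly along the band. So $\Gamma_{q,n}$ embeds in the graph of cores. Now take the largest power $n$ of $32$ with $n\binom q2\leq r$.
\end{proof}

We deduce Lemma \ref{words} by Delsarte's method \cite{delsarte} from the existence of a suitable positive trigonometric polynomial.

\begin{lemma}\label{poly}
There is an integer $w$ such that, for $n$ a power of $32$, there is a trigonometric polynomial $\Theta(z)=\sum_v\Theta_vz^v$ on the torus $\{|z_1|=\dots=|z_n|=1\}$ with the following properties. Its frequencies $v$ are alternating and have entries in $[-w,w]$, and
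$$\Theta\geq0,\qquad\Theta_0\leq2(1.2)^n,\qquad\Theta(1,\dots,1)\geq(1.4)^n.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{words}]
Let $q=10w$ and $N=11w$, and let $A$ be an independent set of $\Gamma_{q,n}$. Average $\Theta(z)\left|\sum_{x\in A}z^x\right|^2$ over the $n$-tuples of $N$-th roots of unity. The average is the sum of $\Theta_v$ over the triples $(v,x,y)$ with $x,y\in A$ and $y-x\equiv v$ modulo $N$. As $N=q+w$, this congruence is an equality. As $A$ is independent, it forces $v=0$. So the average is $\Theta_0|A|$. By positivity it is at least the contribution $\Theta(1,\dots,1)|A|^2/N^n$ of one point. Hence
$$\frac{|A|}{q^n}\leq2\left(\frac{1.1\cdot1.2}{1.4}\right)^n\leq2(1.06)^{-n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
Set $m=32$ and $\eta=1/640$. Consider the open triangle of complex numbers $a+ib$ with $|b|<a/4$ and $a<1/2$. Take the Riemann map from the unit disk to this triangle which sends $0$ to $\eta$ with positive derivative. It has real coefficients and maps $(-1,1)$ increasingly onto $(0,1/2)$. Restricting it to a slightly smaller disk, rescaling and truncating the Taylor series, we get a real polynomial $F$ which maps the closed unit disk into the triangle, with $F(0)=\eta$ and $F(1)>0.45$. Let $w$ be its degree and $P=F-\eta$.

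For $|z|=1$ write $F(z)=a+ib$, and define
$$B(z)=\begin{pmatrix}1+a-\eta&b\\b&1-a+\eta\end{pmatrix}.$$
This is the matrix of the real linear map $\zeta\mapsto\zeta+P(z)\ol\zeta$. It is therefore conjugate, by a constant complex matrix, to
$$\begin{pmatrix}1&P(z)\\\ol{P(z)}&1\end{pmatrix}.$$
(Products of such matrices are familiar from the nonlinear Fourier transform \cite{tt}.) The frequencies of $P$ lie in $[1,w]$ and those of $\ol P$ in $[-w,-1]$. So, for $j_1<\dots<j_l$, the trace of $B(z_{j_1})\cdots B(z_{j_l})$ has only alternating frequencies, with entries in $[-w,w]$.

Define a matrix $A_k$ in $m^k$ variables and a number $d_k$ by $A_0=B(z_1)$, $d_0=1$ and
$$A_{k+1}=A_k^{(1)}\cdots A_k^{(m)}+(4m-1)d_k^m\,I,\qquad d_{k+1}=4m\,d_k^m,$$
where $A_k^{(j)}$ is $A_k$ evaluated at the $j$-th group of $m^k$ consecutive variables. For $n=m^k$ put $\Theta=\tr A_k$. The matrix $A_k$ is a linear combination of ordered products as above, the empty one included, so $\Theta$ has the required frequencies. The constant term of $A_k$ is $d_kI$, and $d_k\leq128^{n/31}\leq(1.2)^n$. At $(1,\dots,1)$ the matrix $A_k$ is diagonal with positive entries, the first of which is at least $(1+P(1))^n\geq(1.4)^n$.

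It remains to prove that $\Theta\geq0$. Let $K_\sigma=\{(s,s')\in\mathbb R^2:|s'|\leq\sigma s\}$. For $1\leq\rho\leq2$, call a matrix {\it $\rho$-focusing} if it maps $K_{1/\rho}$ into $K_{\rho/4}$. A sum of $\rho$-focusing matrices is $\rho$-focusing. Set
$$\phi_k=\frac{2^{-k}}{4m},\qquad\rho_0=1,\qquad\rho_{k+1}=\rho_k(1+\phi_k)^m,$$
so that $\rho_k\leq e^{1/2}<2$ for all $k$. We claim that at every point of the torus
\begin{equation}\label{split}
A_k=G+\diag(\lambda,\lambda'),\quad\text{with $G$ $\rho_k$-focusing,}\quad0<\lambda\leq d_k,\quad\lambda\leq\lambda'\leq(1+\phi_k)\lambda.
\end{equation}
This suffices. Indeed $G$ preserves $K_{1/2}$, so its entries are nonnegative in a basis spanning the two edges of this cone, and $\tr G\geq0$.

For $k=0$ take
$$G=\begin{pmatrix}2a&b\\b&0\end{pmatrix},\qquad\lambda=1-a-\eta,\qquad\lambda'=\lambda+2\eta.$$
As $|b|<a/4$, the matrix $G$ maps $K_1$ into $K_{1/4}$. As $0.4<\lambda<1$, we have $\lambda'/\lambda\leq1+5\eta=1+\phi_0$.

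For the induction step, expand $A_k^{(1)}\cdots A_k^{(m)}$ using \eqref{split}. A diagonal factor maps $K_\sigma$ into $K_{(1+\phi_k)\sigma}$. Consider a term with at least one focusing factor, and apply its factors in turn to a vector of $K_{1/\rho_{k+1}}$. The vector is still in $K_{1/\rho_k}$ when it meets the first focusing factor. From then on it stays in $K_{\rho_{k+1}/4}$, since each focusing factor returns it to $K_{\rho_k/4}$ and $K_{\rho_{k+1}/4}\subseteq K_{1/\rho_k}$. So the term is $\rho_{k+1}$-focusing. Let $G$ be the sum of all these terms.

The remaining term is $\diag(\Lambda,\Lambda')$, where $0<\Lambda\leq d_k^m$ and
$$\Lambda\leq\Lambda'\leq(1+\phi_k)^m\Lambda\leq(1+2m\phi_k)\Lambda.$$
Adding $(4m-1)d_k^m$ to both entries gives $\lambda\leq d_{k+1}$ and $\lambda'\geq\lambda$. As $\Lambda\leq\lambda/(4m)$, we get $\lambda'-\lambda\leq2m\phi_k\Lambda\leq\phi_{k+1}\lambda$. This proves \eqref{split}.
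\end{proof}

\section{Rigidity of tight maps}\label{tight}
In this section $S$ is a surface of genus $g\geq2r+4$, and $X$ is a surface of genus $h$ with $0<-\chi(X)\leq t$. We consider a thin set $E\subseteq\nc(S)$ and an edge-preserving map
$$\varphi:\nc(S)\setminus E\to\nc(X).$$
We say that $\varphi$ is {\it tight} if, for every handle $H\subseteq S$, every possibly disconnected subsurface of $X$ containing the curves $\varphi(\nc(S\setminus H)\setminus E)$ has total genus at least $h-1$. We write $\psi(\alpha)=\ol{\varphi(\alpha)}$. Note that $\psi$ sends disjoint curves to disjoint, possibly equal, curves.

\begin{prop}\label{structure}
Suppose $\varphi$ is tight. Then $h\geq g$, and $\psi$ extends to a map $\Psi$ from $\nc(S)$ to the nonseparating curves of $\ol X$ such that:
\begin{itemize}
\item for every subsurface $Y\subseteq S$ of genus $g$ with one boundary component and no punctures, $\Psi$ is induced on the nonseparating curves of $Y$ by an embedding $Y\to\ol X$;
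\item if $h=g$, there is a homeomorphism $f:\ol S\to\ol X$ with $\Psi(\alpha)=f(\ol\alpha)$ for all $\alpha\in\nc(S)$.
\end{itemize}
\end{prop}

From now on $\varphi$ is tight. The first step is to recover intersection number one.

\begin{lemma}\label{one}
If $\beta,\gamma\notin E$ are dual, then so are $\psi(\beta)$ and $\psi(\gamma)$. If also $T_\beta\gamma\notin E$, then $\psi(T_\beta\gamma)=T_{\psi(\beta)}^{\pm1}\psi(\gamma)$.
\end{lemma}
\begin{proof}
Let $u(\beta)\in H_1(\ol X;\mathbb Z)$ be the class of $\psi(\beta)$, for either orientation. It is primitive. Let $H$ be the handle spanned by $\beta$ and $\gamma$. The curves $\varphi(\nc(S\setminus H)\setminus E)$ are disjoint from $\varphi(\beta)\cup\varphi(\gamma)$. By tightness, the complement of this union contains $h-1$ disjoint handles. So $u(\beta)$ and $u(\gamma)$ lie in the orthogonal complement of their homology, which is unimodular of rank two. Thus, for every prime $p$ and every dual pair outside $E$:
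\begin{itemize}
\item[$(*)$] $\langle u(\beta),u(\gamma)\rangle\equiv0$ modulo $p$ only if $u(\beta)$ and $u(\gamma)$ are proportional modulo $p$.
\end{itemize}

Fix $p$. By Lemma \ref{easy}, the curves $\delta$ with $u(\delta)$ proportional to $u(\gamma)$ modulo $p$ form a thin set. Apply Lemma \ref{perturb} to the last curve of the chain $\beta,\gamma,\beta$. We get a curve $\delta$, outside this set and $E$, which is dual to $\gamma$ and disjoint from $\beta$. By $(*)$ we have $\langle u(\delta),u(\gamma)\rangle\not\equiv0$, while $\langle u(\delta),u(\beta)\rangle=0$. So $u(\beta)$ and $u(\gamma)$ are not proportional modulo $p$. Since $p$ is arbitrary, $(*)$ gives
$$\langle u(\beta),u(\gamma)\rangle=\pm1.$$

Now realize all curves of $X$ as geodesics. Let $K$ be the union of $\varphi(\beta)$, $\varphi(\gamma)$ and, if it is defined, $\varphi(T_\beta\gamma)$. Let $U$ be the union of the curves $\varphi(\nc(S\setminus H)\setminus E)$. We have just shown that dual curves have intersecting images. So $K$ is connected, and $U$ is connected by Corollary \ref{connected} applied to $S\setminus H$. Hence $U$ lies in a single component of $X\setminus K$, which has genus at least $h-1$ by tightness.

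Fill in the punctures of this component and remove it from $\ol X$. What is left, after a slight thickening, is a connected subsurface which contains $K$ and so has positive genus. It must be a one-holed torus. In a one-holed torus, nonseparating curves are determined by their homology classes, and geometric and algebraic intersection numbers agree up to sign. Both statements follow.
\end{proof}

\begin{lemma}\label{sign}
The sign in Lemma \ref{one} does not depend on $\beta$ and $\gamma$.
\end{lemma}
\begin{proof}
Call a dual pair $(\beta,\gamma)$ {\it regular} if $\beta,\gamma,T_\beta\gamma\notin E$, and let $\epsilon(\beta,\gamma)$ be its sign. Suppose $(\beta,\gamma)$ and $(\beta,\gamma')$ are regular, with $\gamma$ and $\gamma'$ disjoint. If the signs were different, then $\psi(T_\beta\gamma)$ and $\psi(T_\beta\gamma')$ would have algebraic intersection number $\pm2$. But they are disjoint. By Lemma \ref{vote}, the sign is therefore a function $\epsilon(\beta)$ of $\beta$ alone.

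If $(\beta,\gamma)$ is regular, then by \eqref{cyclic} the pair $(\gamma,T_\beta\gamma)$ is regular and has the same sign. So $\epsilon(\beta)=\epsilon(\gamma)$. If $\beta,\beta'\notin E$ are disjoint, Lemma \ref{perturb} gives a common dual $\gamma$ outside $E\cup T_\beta^{-1}E\cup T_{\beta'}^{-1}E$. Then $\epsilon(\beta)=\epsilon(\gamma)=\epsilon(\beta')$, and we conclude by Corollary \ref{connected}.
\end{proof}

After possibly reversing the orientation of $X$, we thus have
\begin{equation}\label{regular}
\psi(T_\beta\gamma)=T_{\psi(\beta)}\psi(\gamma)\qquad\text{for every regular pair }(\beta,\gamma).
\end{equation}
We can now extend $\psi$. Let $\alpha$ be any nonseparating curve. Call a curve $\beta$ dual to $\alpha$ {\it admissible} for $\alpha$ if $\beta,T_\alpha\beta\notin E$. Such curves exist by Lemma \ref{perturb}. Since $\alpha=T_\beta(T_\alpha\beta)$, we set
\begin{equation}\label{def}
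\Psi(\alpha)=T_{\psi(\beta)}\psi(T_\alpha\beta).
\end{equation}

\begin{lemma}
The curve $\Psi(\alpha)$ does not depend on the admissible curve $\beta$.
\end{lemma}
\begin{proof}
Let $\beta$ and $\beta'$ be disjoint and admissible, and consider
$$\zeta=T_\beta^{-1}T_{\beta'}^{-1}\alpha=T_\beta^{-1}(T_\alpha\beta')=T_{\beta'}^{-1}(T_\alpha\beta).$$
It is dual to both $\beta$ and $\beta'$. If $\zeta\notin E$, then \eqref{regular} gives
$$\psi(T_\alpha\beta')=T_{\psi(\beta)}\psi(\zeta)\qquad\text{and}\qquad\psi(T_\alpha\beta)=T_{\psi(\beta')}\psi(\zeta).$$
The twists about $\psi(\beta)$ and $\psi(\beta')$ commute, so $\beta$ and $\beta'$ give the same curve in \eqref{def}. The condition $\zeta\notin E$ says that $\beta'$ is not in the thin set $T_\alpha^{-1}T_\beta E$. So Lemma \ref{vote} applies.
\end{proof}

By \eqref{regular}, $\Psi$ agrees with $\psi$ outside $E$. By Lemma \ref{one} and \eqref{cyclic}, if $\beta$ is admissible for $\alpha$, then
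\begin{equation}\label{adm}
\Psi(\alpha)\text{ is dual to }\psi(\beta)\qquad\text{and}\qquad\psi(T_\alpha\beta)=T_{\Psi(\alpha)}\psi(\beta).
\end{equation}

\begin{rmk}\label{fill}
Let $Y\subseteq S$ be an essential subsurface of genus at least $2r+2$. For $\alpha\in\nc(Y)$, Lemma \ref{perturb} lets us choose the admissible curve in \eqref{def} inside $Y$. So a curve of $\ol X$ which is disjoint from $\psi(\nc(Y)\setminus E)$ is disjoint from all of $\Psi(\nc(Y))$.
\end{rmk}

\begin{lemma}\label{equiv}
The map $\Psi$ sends dual curves to dual curves and disjoint curves to disjoint curves. For all $\alpha,\beta\in\nc(S)$ we have $\Psi(T_\alpha\beta)=T_{\Psi(\alpha)}\Psi(\beta)$.
\end{lemma}
\begin{proof}
{\bf Case $\bm{i(\alpha,\beta)=1}$:} by Lemma \ref{perturb} there is a curve $\delta$, dual to $\beta$ and disjoint from $\alpha$, which is not homologous to $\alpha$ modulo $2$ and such that none of
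$$\delta,\qquad\gamma:=T_\beta\delta=T_\delta^{-1}\beta,\qquad T_\alpha\gamma$$
is in $E$. Then $\alpha$ is nonseparating in $S\setminus\delta$, so $\psi(\delta)$ is disjoint from $\Psi(\alpha)$ by Remark \ref{fill}. The curve $\gamma$ is admissible for $\alpha$. The curve $\delta$ is admissible for $\beta$, and also for $T_\alpha\beta$, because $T_\delta^{-1}T_\alpha\beta=T_\alpha\gamma$.

By \eqref{def}, $\Psi(\beta)=T_{\psi(\delta)}\psi(\gamma)$. By \eqref{adm}, $\psi(\gamma)$ is dual to $\Psi(\alpha)$, and hence so is $\Psi(\beta)$. Moreover
$$\Psi(T_\alpha\beta)=T_{\psi(\delta)}\psi(T_\alpha\gamma)=T_{\psi(\delta)}T_{\Psi(\alpha)}\psi(\gamma)=T_{\Psi(\alpha)}\Psi(\beta).$$
It follows that $\Psi(T_\alpha^j\beta)=T_{\Psi(\alpha)}^j\Psi(\beta)$ for all $j\in\mathbb Z$.

{\bf Case $\bm{i(\alpha,\beta)=0}$:} let $\gamma$ be a common dual. All the curves $T_\alpha^j\gamma$ are dual to $\beta$. By the first case and \cite[Proposition 3.4]{fm},
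$$1=i\left(T_{\Psi(\alpha)}^j\Psi(\gamma),\Psi(\beta)\right)\geq|j|\,i(\Psi(\alpha),\Psi(\beta))-1$$
for all $j$. So $\Psi(\alpha)$ and $\Psi(\beta)$ are disjoint, and the formula holds trivially.

{\bf General case:} the pure mapping class group $\pmcg(S)$ is generated by the twists about a set $\mathcal H$ of nonseparating curves pairwise intersecting at most once \cite[Section 4.4]{fm}. For a word $\omega$ in these twists, let $\widetilde\omega$ be the same word in the twists about their images under $\Psi$. We claim that $\Psi(\omega c)=\widetilde\omega\Psi(c)$ for all $c\in\mathcal H$. If this holds for $\omega$, then for $c'\in\mathcal H$ the previous cases give
$$\Psi(\omega T_{c'}^{\pm1}c)=\Psi\left(T_{\omega c'}^{\pm1}(\omega c)\right)=T_{\widetilde\omega\Psi(c')}^{\pm1}\widetilde\omega\Psi(c)=\widetilde\omega T_{\Psi(c')}^{\pm1}\Psi(c).$$
So the claim follows by induction. Every nonseparating curve has the form $\omega c$, and therefore $\Psi(\omega\beta)=\widetilde\omega\Psi(\beta)$ for all $\omega$ and $\beta$. For $\alpha=\omega c$, apply this to the word $\omega T_c\omega^{-1}$.
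\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Write $Y$ as a regular neighbourhood of a chain $c_1,\dots,c_{2g}$. By Lemma \ref{equiv}, the curves $\Psi(c_j)$ form a chain. So $h\geq g$, and there is an orientation-preserving embedding $f:Y\to\ol X$ with $f(c_j)=\Psi(c_j)$.

Let $d_1,d_2$ be the boundary curves of a neighbourhood of $c_1\cup c_2\cup c_3$. Apply the chain relation $(T_{c_1}T_{c_2}T_{c_3})^4=T_{d_1}T_{d_2}$ to $c_4$. Lemma \ref{equiv} gives
$$T_{\Psi(d_1)}T_{\Psi(d_2)}f(c_4)=T_{f(d_1)}T_{f(d_2)}f(c_4).$$
The curves $\Psi(d_j)$ are disjoint from $f(c_1),f(c_2),f(c_3)$, and thus from $f(d_1)$ and $f(d_2)$. So the four twisting curves are pairwise disjoint, and each is dual to $f(c_4)$. A multitwist which fixes a curve has exponent zero on every component crossing that curve \cite[Lemma 4.2]{ivanovbook}. Hence $\{\Psi(d_1),\Psi(d_2)\}=\{f(d_1),f(d_2)\}$.

The hyperelliptic involution of $Y$ preserves each $c_j$ and exchanges $d_1$ and $d_2$. Precomposing $f$ with it if necessary, we may assume $\Psi(d_1)=f(d_1)$. The twists about $c_1,\dots,c_{2g},d_1$ are the Humphries generators of $\mcg(Y)$. By Lemma \ref{equiv}, $\Psi=f$ on all nonseparating curves of $Y$.

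Suppose now that $h=g$. Then $f$ extends to a homeomorphism $\ol S\to\ol X$, and we must show that it induces $\Psi$ everywhere. Let $\alpha$ and $\alpha'$ be nonseparating curves bounding a once-punctured annulus. Enlarge this annulus to one containing all the punctures, and let $Z$ be its complement. Then $Z$ lies in some subsurface $Y'$ as in the statement, with corresponding embedding $f'$. The curves $\Psi(\nc(Z))$ fill $f'(Z)$, whose complement is an annulus. Both $\Psi(\alpha)$ and $\Psi(\alpha')$ are disjoint from these curves, so they are equal.

By Lemma \ref{equiv}, $\Psi$ is therefore invariant under the point-push $T_\alpha T_{\alpha'}^{-1}$. By the Birman exact sequence, such point-pushes generate the kernel of $\pmcg(S)\to\mcg(\ol S)$. Since $\mcg(Y)$ surjects onto $\mcg(\ol S)$, every nonseparating curve can be moved into $Y$ by an element of this kernel. So $\Psi(\alpha)=f(\ol\alpha)$ for all $\alpha\in\nc(S)$.
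\end{proof}

\section{Proof of Theorems \ref{main} and \ref{double}}\label{proofs}
Set $s=C_0M\log M+M+2$ and $t=(M+1)s$, so that $t=O(M^3)$ and $r=O(\log M)$. Choose $C$ such that, for all $M\geq2$,
$$C\geq C_0,\qquad CM^3\geq t,\qquad C\log M\geq4r+8.$$

\begin{proof}[Proof of Theorem \ref{double}]
We construct essential subsurfaces $Y_j\subseteq S_1$ and $X_j\subseteq S_2$, and sets $E_j\subseteq\nc(Y_j)$, such that $\varphi$ maps $\nc(Y_j)\setminus E_j$ to $\nc(X_j)$ and
$$g(Y_j)=g_1-j,\qquad g(X_j)\leq g_2-2j,\qquad\chr(E_j)\leq(j+1)s.$$
These conditions force $j\leq g_2/2\leq M$. So $E_j$ is thin and $g(Y_j)\geq g_1-g_2/2\geq2r+4$. In particular $E_j\neq\nc(Y_j)$ by Proposition \ref{exp}, and $X_j$ has positive genus.

Start with $Y_0=S_1$ and $X_0=S_2$, and let $E_0$ be the set of nonseparating curves with separating image. Lemma \ref{easy} gives $\chr(E_0)\leq C_0M\log M$.

Suppose the map at stage $j$ is not tight. Then there is a handle $H\subseteq Y_j$ such that the curves $\varphi(\nc(Y_j\setminus H)\setminus E_j)$ lie in a subsurface of $X_j$ of total genus at most $g(X_j)-2$. Join its components by a tree of bands, and add the complementary disks and once-punctured disks. This gives a connected essential subsurface $X_{j+1}$ of the same genus, with $|\chi(X_{j+1})|\leq M$.

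Put $Y_{j+1}=Y_j\setminus H$. Let $E_{j+1}$ consist of the curves of $\nc(Y_{j+1})$ which are in $E_j$, or whose image is separating or peripheral in $X_{j+1}$. There are at most $M+2$ peripheral curves, so $\chr(E_{j+1})\leq\chr(E_j)+s$ by Lemma \ref{easy}.

The process must stop at some stage $j$, where the map is tight. By Proposition \ref{structure},
$$g_2-2j\geq g(X_j)\geq g_1-j,$$
so $0\leq j\leq g_2-g_1$. Let $W=X_j$, and let $Y\subseteq Y_j$ be a subsurface of full genus with one boundary component and no punctures. Its genus is $g_1-j\geq2g_1-g_2$, and Proposition \ref{structure} provides the embedding $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $2g_1-g_2\geq g_1\geq C\log M$, so the previous proof applies. The inequality $0\leq j\leq g_2-g_1$ shows that $g_1=g_2$ and $j=0$. So $\varphi$ is tight on $\nc(S_1)\setminus E_0$. Proposition \ref{structure} gives a homeomorphism $f:\ol{S_1}\to\ol{S_2}$ inducing $\Psi$, and $\ol{\varphi(\alpha)}=f(\ol\alpha)$ for every nonseparating $\alpha\notin E_0$.

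Let $\alpha$ be any curve, and let $Y$ be a component of $S_1\setminus\alpha$ of genus at least $2r+2$. By Remark \ref{fill}, $\ol{\varphi(\alpha)}$ is disjoint from $f(\ol\gamma)$ for all $\gamma\in\nc(Y)$. These curves fill the subsurface of $\ol{S_2}$ corresponding to $Y$, so $\ol{\varphi(\alpha)}$ is homotopic into its complement.

If $\alpha$ is nonseparating, this complement is an annulus around $f(\ol\alpha)$. So $\ol{\varphi(\alpha)}$ is $f(\ol\alpha)$ or trivial, and it is trivial exactly when $\alpha\in E_0$. If $\alpha$ cuts off $Z$ of genus at most $g_1/2$, take $Y$ to be the other side. Then $\ol{\varphi(\alpha)}$ is homotopic into $f(Z)$. If $Z$ has genus at least $C\log M$, the argument applies to both sides, and $\ol{\varphi(\alpha)}$ is $f(\ol\alpha)$ or trivial.
\end{proof}

\section{Embeddings between multicurve graphs}\label{multicurves}
The vertices of $\mg kS$ are the sets of $k$ distinct, pairwise disjoint curves. For $k<\xi(S)$, two of them are adjacent if their union is a $(k+1)$-multicurve. For $k=\xi(S)$ one takes the pants graph. As in \cite{ef}, let $C_\nu$ be the subgraph spanned by the multicurves containing $\nu$. The first step below follows the idea of \cite[Section 3]{ef}.

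In any of these graphs, adjacent vertices differ in one curve. So a clique with at least three vertices is of exactly one of two types. Either its vertices contain a common set of $k-1$ curves ({\it first type}), or they are contained in a common set of $k+1$ curves ({\it second type}). Any three of its vertices determine the type and the common set. In a pants graph there are only cliques of the first type. They lie in Farey graphs, so they have at most three vertices.

\begin{proof}[Proof of Theorem \ref{multi}]
Let $\sigma$ be a $(k_1-1)$-multicurve of $S_1$. Each pants decomposition containing $\sigma$ gives a clique of $C_\sigma$ with $\xi(S_1)-k_1+1\geq4$ vertices. In particular $k_2<\xi(S_2)$. Any two such decompositions are related by elementary moves fixing $\sigma$ \cite{ht}, and the cliques at the two ends of a move share at least three vertices. So the images of all these cliques have the same type and the same common set. As $\varphi(C_\sigma)$ is infinite, they are of the first type. Hence
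$$\varphi(C_\sigma)\subseteq C_{\theta(\sigma)}$$
for some $(k_2-1)$-multicurve $\theta(\sigma)$. For $k_1=1$ this is the first case of the theorem.

Suppose $k_1\geq2$. For $\alpha\in\mu$, let $a_\mu(\alpha)$ be the curve of $\varphi(\mu)$ which is not in $\theta(\mu\setminus\{\alpha\})$. So an edge at $\mu$ which removes $\alpha$ is sent to an edge which removes $a_\mu(\alpha)$. Let $\tau$ be a $(k_1+1)$-multicurve, and consider the clique formed by its subsets of size $k_1$. If the image of this clique is of the first type, then $a_\mu$ is constant for every $\mu\subseteq\tau$. If it is of the second type, there are a set $U$ and distinct curves $x_\alpha\in U$ such that
$$\varphi(\tau\setminus\{\alpha\})=U\setminus\{x_\alpha\}\qquad\text{for all }\alpha\in\tau.$$
In this case $a_\mu(\alpha)=x_\alpha$ for all $\alpha\in\mu\subseteq\tau$, and $a_\mu$ is injective.

Every edge lies in such a clique and $\mg{k_1}{S_1}$ is connected \cite{ef}. So either all the maps $a_\mu$ are constant, or they are all injective.

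If they are constant, then $\theta(\mu\setminus\{\alpha\})$ does not depend on $\alpha$ and does not change along edges. This is the second case of the theorem.

If they are injective, then $\nu=\varphi(\mu)\setminus a_\mu(\mu)$ does not change along edges, and $a_\mu(\alpha)$ does not change along edges of $C_\alpha$. The graph $C_\alpha$ is connected, again by elementary moves. So $a(\alpha)=a_\mu(\alpha)$ is well defined and $\varphi(\mu)=a(\mu)\cup\nu$. Two adjacent curves lie in a common $\mu$, so $a$ is edge-preserving.

Finally, suppose we are in the first case and Theorem \ref{main} applies to $a$. Each curve of $\nu$ is disjoint from the image of $a$. By Remark \ref{fill}, in $\ol{S_2}$ it is disjoint from every nonseparating curve. So it bounds a punctured disk in $S_2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aramayona} J. Aramayona, \emph{Simplicial embeddings between pants graphs}, Geom. Dedicata 144 (2010).
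\bibitem{as} J. Aramayona and J. Souto, \emph{Homomorphisms between mapping class groups}, Geom. Topol. 16 (2012).
\bibitem{bm} J. Behrstock and D. Margalit, \emph{Curve complexes and finite index subgroups of mapping class groups}, Geom. Dedicata 118 (2006).
\bibitem{bbf} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
\bibitem{bs} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology 24 (1985).
\bibitem{blr} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).
\bibitem{delsarte} P. Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. 10 (1973).
\bibitem{depool} R. De Pool, \emph{Homomorphisms between pure mapping class groups}, arXiv:2410.18796.
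\bibitem{ef} V. Erlandsson and F. Fanoni, \emph{Simplicial embeddings between multicurve graphs}, arXiv:1510.07700.
\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{ggv} J. Gaster, J. E. Greene and N. G. Vlamis, \emph{Coloring curves on surfaces}, arXiv:1608.01589.
\bibitem{ht} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980).
\bibitem{hh1} J. Hern\'andez Hern\'andez, \emph{Edge-preserving maps of curve graphs}, arXiv:1611.08328.
\bibitem{hh2} J. Hern\'andez Hern\'andez, \emph{Alternating maps on Hatcher--Thurston graphs}, arXiv:1611.09986.
\bibitem{irmak} E. Irmak, \emph{Superinjective simplicial maps of complexes of curves and injective homomorphisms of subgroups of mapping class groups}, Topology 43 (2004).
\bibitem{ivanovbook} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.
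\bibitem{ivanov} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997).
\bibitem{korkmaz} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999).
\bibitem{luo} F. Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000).
\bibitem{putman} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008).
\bibitem{rs} K. Rafi and S. Schleimer, \emph{Covers and the curve complex}, Geom. Topol. 13 (2009).
\bibitem{shackleton} K. J. Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. 230 (2007).
\bibitem{tt} T. Tao and C. Thiele, \emph{Nonlinear Fourier analysis}, arXiv:1201.5129.
\end{thebibliography}
\end{document}
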